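\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\dB}{\dot{B}}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title[A short proof of sharp non-uniqueness]
{A short proof of sharp non-uniqueness for the Navier--Stokes equations in critical Besov spaces}
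\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fujii recently proved that mild solutions of the Navier--Stokes equations are not unique in $C([0,\infty);\dB_{p,q}^{n/p-1}(\R^n))$, $n\geq3$, if $p>n$, or if $p=n$ and $q>2$: one small datum generates infinitely many global solutions, which converge to non-trivial stationary flows.
We give a short and self-contained proof of this theorem.
By the Hahn--Banach theorem, the self-interaction of a single Littlewood--Paley block can approximate any given force, and averaging over many blocks makes the required velocity small.
Iterating this step yields an exact stationary flow, and one contraction argument gives the evolution together with its large-time limit.
The proof also covers $n=2$, and it allows non-zero data for all finite $p$ and $q$ in the above range.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
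We study the Cauchy problem for the incompressible Navier--Stokes equations in the whole space $\R^n$, $n\geq2$:
\begin{equation}\label{eq:NS}
    \begin{cases}
        \partial_t u-\Delta u+\PP\div(u\otimes u)=0,\qquad & t>0,\ x\in\R^n,\\
        \div u=0, & t\geq0,\ x\in\R^n,\\
        u(0,x)=u_0(x), & x\in\R^n.
    \end{cases}
\end{equation}
Here $u$ is the velocity, $u_0$ is a solenoidal datum, and $\PP$ is the Helmholtz projection.

For $n\geq3$, Fujii \cite{Fuj-26} determined the pairs $(p,q)$ for which mild solutions of \eqref{eq:NS} are unique in $C([0,T);\dB_{p,q}^{n/p-1}(\R^n))$.
The main part of his classification is a non-uniqueness theorem, which rests on the existence of small non-zero solutions of the stationary problem
\begin{equation}\label{eq:sNS}
    \begin{cases}
        -\Delta U+\PP\div(U\otimes U)=0,\qquad & x\in\R^n,\\
        \div U=0, & x\in\R^n.
    \end{cases}
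\end{equation}
Our purpose is to give a much simpler proof of that theorem.

\subsection{Known results related to this work}
A mild solution of \eqref{eq:NS} is a solution of the integral equation
\begin{equation}\label{eq:int}
    u(t)=e^{t\Delta}u_0-\int_0^te^{(t-\tau)\Delta}\PP\div(u(\tau)\otimes u(\tau))\,d\tau.
\end{equation}
Small data generate global mild solutions in many spaces that are invariant under the scaling $u_0\mapsto\lambda u_0(\lambda\,\cdot)$, such as $L^n(\R^n)$ \cite{Kato}, $\dB_{p,q}^{n/p-1}(\R^n)$ with $p<\infty$ \cite{Can-Pla,Pla}, and ${\rm BMO}^{-1}(\R^n)$ \cite{Koc-Tat}.
These solutions are constructed, and are unique, in auxiliary classes that encode the smoothing effect of the heat flow.
For $n\geq3$, uniqueness holds in $C([0,T);L^n(\R^n))$ with no auxiliary condition \cite{FLT,Lio-Mas}.
It also holds in the critical Besov class when $p<n$ (for small solutions if $q=\infty$), and when $p=n$ and $q\leq2$; see \cite[Proposition 1.1]{Fuj-26}.

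We turn to non-trivial stationary flows.
Luo \cite{Luo} obtained such flows in $L^2(\T^n)$ for $n\geq4$, and Zhao \cite{Zhao} in $L^2(\R^3)$; these spaces are supercritical.
Lemari\'e-Rieusset \cite{LR} constructed lacunary stationary flows in $H^{-1}\cap{\rm BMO}^{-1}$ on $\T^2$, and their regularity was improved in \cite{ABGN}.
Cheskidov and Hou \cite{Che-Hou} found stationary flows in every $B_{p,q}^s(\T^n)$ with $s<0$ and $n\geq2$, and deduced non-uniqueness of mild solutions in these spaces.
For non-uniqueness in $L^2(\R^2)$ in the presence of an external force, see \cite{Fuj-2D}.
As far as we know, the proof in \cite{Fuj-26} is the only earlier one that treats the critical Besov spaces on $\R^n$ without a force, or that reaches the endpoint $p=n$, $q>2$.

\subsection{Main result}
We prove the following form of \cite[Theorem 1.2]{Fuj-26}.
\begin{thm}\label{thm:main}
    Let $n\geq2$, and assume one of the following conditions.
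    \begin{itemize}
        \item[\rm(N1)] $p=n$ and $2<q\leq\infty$.
        \item[\rm(N2)] $n<p\leq\infty$ and $1\leq q\leq\infty$.
    \end{itemize}
    Then there are positive numbers $\varepsilon_1>\varepsilon_2>\cdots$ tending to $0$, and a constant $\eta=\eta(n,p,q)\geq0$ that is positive whenever $p,q<\infty$, with the following property.
    For each $m\in\N$ and each solenoidal $u_0\in\dB_{p,q}^{n/p-1}(\R^n)$ of norm at most $\eta$, the problem \eqref{eq:NS} has a non-stationary mild solution $u_m\in C([0,\infty);\dB_{p,q}^{n/p-1}(\R^n))$, and the problem \eqref{eq:sNS} has a solution $U_m\in\dB_{p,q}^{n/p-1}(\R^n)$, such that
    \[
        \lim_{t\to\infty}\n{u_m(t)-U_m}_{\dB_{p,q}^{n/p-1}}=0,
        \qquad
        \n{U_m}_{\dB_{p,q}^{n/p-1}}=\varepsilon_m.
    \]
\end{thm}
\begin{rem}
We add three comments on the statement.
\begin{enumerate}[label=\arabic*.]
    \item In \cite{Fuj-26} it is assumed that $n\geq3$, and $\eta$ is positive for $p<2n$ and $q<\infty$. The further cases $n=2$ and $2n\leq p<\infty$ need no separate argument here.
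    \item The product $u\otimes u$ has no pointwise meaning in these spaces. As in \cite{LR} and in \cite[Section 4.2]{Fuj-26}, we expand it in a series and apply $\PP\div$ to each term. We require the resulting series to converge absolutely (Definition \ref{df:Q}). For our solutions, any mollification leads to the same nonlinear term (Remark \ref{rem:moll}).
    \item Apart from basic functional analysis, we use only the textbook inequalities listed in Section \ref{sec:pre}.
\end{enumerate}
\end{rem}

\subsection{Outline of the proof}
We construct the stationary flow as a series $U=\sum_{j\geq0}U_j$ in which $U_j$ is exactly the $j$th Littlewood--Paley block of $U$. Its Besov norms can then be read off from the definition.
We measure the error in \eqref{eq:sNS} in the weak norm of $H^{-3}$.
In this norm, $\Delta U_j$ and all interactions of $U_j$ with lower blocks are $O(2^{-j})$, provided only that the blocks are bounded.
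Thus only the self-interactions $\PP\div(U_j\otimes U_j)$ have to be designed, and for this we use two observations.

First, a wave packet $\sqrt2\,a(x)\zeta\cos(2^j\omega\cdot x)$ with $\omega\perp\zeta$ exerts the force $\PP\div(a^2\zeta\otimes\zeta)$ in the limit $j\to\infty$.
Sums of such forces are dense among all solenoidal forces.
Indeed, a functional separating them from some force would be a solenoidal field whose strain matrix is negative semidefinite everywhere, and such a matrix vanishes because its trace does.
Second, suppose that each of $N$ bounded blocks nearly cancels a given error.
After multiplication by $N^{-1/2}$ they still do so together, while the $\ell^q$ norm of their sizes is only $O(N^{1/q-1/2})$.
This tends to zero when $q>2$.

Since each step starts from an arbitrary error, no bound on amplitudes or derivatives is passed to the next one.
This removes the geometric lemma, the mollifiers, the explicit tower of frequencies, the Besov estimates for oscillating functions, and the stationary fixed point problem, all of which are used in \cite{Fuj-26}.
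For the evolution, we write $u=U+w$ and solve for $w$ in a single norm whose finiteness already implies $w(t)\to0$.

Several of the ideas are not ours.
The decomposition $u=U+w$ and the spreading of one correction over many dyadic shells are taken from \cite{Fuj-26}; the latter device comes from work on ill-posedness \cite{Bou-Pav,Yon,Tsu}.
Replacing a force by the self-interaction of fast oscillations goes back to Shnirelman \cite{Shn}, and solenoidal wave packets are a standard tool of convex integration \cite{DL-Sz}.
Lacunary iterations of this kind for rough stationary flows appear in \cite{LR,ABGN,Che-Hou}, and the norm of $H^{-3}$ is already used in \cite{LR}.
The convex cone generated by the quadratic term plays a similar role in the control theory of Agrachev and Sarychev \cite{Agr-Sar}.
Time weights on dyadic blocks like those in Section \ref{sec:stab} were used by Auscher and Tchamitchian \cite{Aus-Tch}.
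What we add is the duality argument of Lemma \ref{lemm:cone} and the resulting purely qualitative iteration on $\R^n$.

\subsection{Organization of this paper}
Section \ref{sec:pre} fixes the notation and the meaning of the nonlinear term.
The stationary flows are constructed in Section \ref{sec:U}, and their stability is proved in Section \ref{sec:stab}.
Theorem \ref{thm:main} is deduced in Section \ref{sec:pf}.

\section{Preliminaries}\label{sec:pre}
The letters $C$ and $c$ stand for positive constants that may change from line to line.
All vector fields are real.
We write $\n{f}_{L^2\cap L^\infty}:=\max\{\n{f}_{L^2},\n{f}_{L^\infty}\}$, which dominates $\n{f}_{L^p}$ for $2\leq p\leq\infty$.

Fix a smooth radial function $\chi:\R^n\to[0,1]$ with $\chi(\xi)=1$ for $|\xi|\leq5/4$ and $\chi(\xi)=0$ for $|\xi|\geq3/2$.
For $j\in\Z$, let $\Delta_j$ be the Fourier multiplier with symbol $\chi(2^{-j}\xi)-\chi(2^{1-j}\xi)$.
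This symbol is supported in $\{\frac58\,2^j\leq|\xi|\leq\frac32\,2^j\}$. On the shell
\[
    A_j:=\{\xi\in\R^n\ ;\ \tfrac34\,2^j\leq|\xi|\leq\tfrac54\,2^j\}
\]
it equals $1$, and the symbols of all other $\Delta_k$ vanish.
We set
\[
    \n{f}_{\dB_{p,q}^s}:=\big\|\{2^{sj}\n{\Delta_jf}_{L^p}\}_{j\in\Z}\big\|_{\ell^q}.
\]
For $s<n/p$, the Banach space $\dB_{p,q}^s(\R^n)$ consists of those $f\in\mathscr{S}'(\R^n)$ for which this norm is finite and $f=\sum_j\Delta_jf$ in $\mathscr{S}'(\R^n)$. Other choices of $\chi$ give equivalent norms.

We recall the following facts from \cite[Chapter 2]{BCD}.
The operators $\Delta_j$ are uniformly bounded on $L^p$ for $1\leq p\leq\infty$, and for $1\leq r\leq p\leq\infty$ and $t\geq0$,
\begin{gather}
    \n{\Delta_jf}_{L^p}\leq C2^{(\frac nr-\frac np)j}\n{\Delta_jf}_{L^r},\label{eq:Bern}\\
    \n{\Delta_j\PP\div F}_{L^p}\leq C2^j\n{\Delta_jF}_{L^p},
    \qquad
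    \n{e^{t\Delta}\Delta_jf}_{L^p}\leq Ce^{-c4^jt}\n{\Delta_jf}_{L^p}.\label{eq:heat}
\end{gather}
By \eqref{eq:Bern}, the space $\dB_{p,q}^{n/p-1}(\R^n)$ increases with $p$ and with $q$.
If $\gamma>0$, if $\widehat{f_j}$ is supported in $\{2^{j-1}\leq|\xi|\leq2^{j+1}\}$, and if $\n{f_j}_{L^\infty}\leq2^{\gamma j}$ for $j\in\Z$, then
\begin{equation}\label{eq:test}
    \sum_{j\in\Z}|\langle f_j,\phi\rangle|\leq C\n{\phi}_{\dB_{1,1}^\gamma}<\infty,
    \qquad\phi\in\mathscr{S}(\R^n).
\end{equation}
In particular, $\PP\div F=\sum_j\Delta_j\PP\div F$ is a tempered distribution for every bounded matrix field $F$.

\begin{df}\label{df:Q}
    For vector fields $u,v\in\dB_{\infty,\infty}^{-1}(\R^n)$, we define $\PP\div(u\otimes v)$ to be
    \[
        Q(u,v):=\sum_{k,l\in\Z}\PP\div(\Delta_ku\otimes\Delta_lv),
    \]
    provided that the series converges absolutely when tested against any Schwartz function.
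    The equations \eqref{eq:sNS} and \eqref{eq:int}, including the time integral, are understood in $\mathscr{S}'(\R^n)$ with this nonlinear term.
\end{df}

\section{Non-trivial stationary flows}\label{sec:U}
This section is devoted to the following theorem.
\begin{thm}\label{thm:U}
    Let $n\geq2$, and let $(p,q)$ satisfy {\rm(N1)} or {\rm(N2)}.
    For every $0<\delta\leq1$, the problem \eqref{eq:sNS} has a solution $U\neq0$ with
    \[
        \n{U}_{\dB_{p,q}^{n/p-1}}+\n{U}_{\dB_{n,\infty}^0}\leq C\delta,
    \]
    where $C=C(n,p,q)$.
\end{thm}

\subsection{Notations and key lemmas}
Let $\cH$ be the real Hilbert space of solenoidal vector fields in $H^{-3}(\R^n)$, with the norm $\n{f}_{\cH}:=\n{(1-\Delta)^{-3/2}f}_{L^2}$.
By the Plancherel theorem, for $\lambda\geq0$,
\begin{equation}\label{eq:weak}
    \n{\PP\div F}_{\cH}\leq\frac{\n{F}_{L^2}}{1+\lambda^2}
    \qquad\text{if }\widehat F(\xi)=0\text{ for }|\xi|<\lambda.
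\end{equation}
By a \emph{$j$-block} we mean a solenoidal Schwartz vector field whose Fourier transform is supported in $A_j$.
A $j$-block $v$ satisfies $\Delta_jv=v$ and $\Delta_kv=0$ for $k\neq j$, so $Q$ is the classical nonlinear term on finite sums of blocks.
Finally, let $\mathscr{A}$ be the set of real Schwartz functions with compactly supported Fourier transform. It is dense in $L^4(\R^n)$.

\begin{lemm}\label{lemm:cone}
    The finite sums $\sum_i\PP\div(a_i^2\zeta_i\otimes\zeta_i)$ with $a_i\in\mathscr{A}$ and $\zeta_i\in\mathbb{S}^{n-1}$ are dense in $\cH$.
\end{lemm}
\begin{proof}
    These sums form a convex cone in $\cH$.
    If it is not dense, the Hahn--Banach theorem provides a non-zero continuous linear functional on $\cH$ that is non-negative on the cone.
    This functional is the pairing with a solenoidal field $\phi\in H^3(\R^n)$, $\phi\neq0$.
    With $S:=\frac12(\nabla\phi+(\nabla\phi)^\top)\in L^2$, we thus have
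    \[
        \int_{\R^n}a^2\,\zeta\cdot S\zeta\,dx=-\langle\PP\div(a^2\zeta\otimes\zeta),\phi\rangle\leq0
    \]
    for all $a\in\mathscr{A}$ and $\zeta\in\mathbb{S}^{n-1}$.
    By density, the integral is non-positive for all $a\in L^4$, and in particular for indicator functions of bounded measurable sets.
    Letting $\zeta$ range over a countable dense set, we find that $S(x)$ is negative semidefinite for almost every $x$.
    Since $\operatorname{tr}S=\div\phi=0$, it follows that $S=0$.
    Hence $\Delta\phi=2\div S=0$, and $\phi\in L^2$ forces $\phi=0$. This is a contradiction.
\end{proof}

\begin{lemm}\label{lemm:wave}
    Let $f\in\cH$ and $\varepsilon>0$.
    Then there are $M>0$, $j_0\in\N$, and a $j$-block $v_j$ for each $j\geq j_0$, such that
    \[
        \n{v_j}_{L^2\cap L^\infty}\leq M,
        \qquad
        \n{f+Q(v_j,v_j)}_{\cH}\leq\varepsilon.
    \]
\end{lemm}
\begin{proof}
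    By Lemma \ref{lemm:cone}, there is a finite sum $R=\sum_ia_i^2\zeta_i\otimes\zeta_i$ with $\n{f+\PP\div R}_{\cH}<\varepsilon$.
    Choose unit vectors $\omega_i\perp\zeta_i$.
    A sufficiently small rotation of each pair $(\zeta_i,\omega_i)$ preserves the strict inequality, so we may assume that $\omega_i\neq\pm\omega_{i'}$ for $i\neq i'$.
    Define
    \[
        v_j:=\sqrt2\,2^{-j}\sum_i\big(\zeta_i\,(\omega_i\cdot\nabla)-\omega_i\,(\zeta_i\cdot\nabla)\big)\big[a_i\sin(2^j\omega_i\cdot x)\big].
    \]
    This field is solenoidal, and its Fourier support lies within a fixed distance of the points $\pm2^j\omega_i$. Hence it is a $j$-block for large $j$.
    Since $\zeta_i\cdot\omega_i=0$, we have
    \[
        v_j=\sqrt2\sum_ia_i\zeta_i\cos(2^j\omega_i\cdot x)+O(2^{-j})
        \qquad\text{in }L^2\cap L^\infty.
    \]
    This gives the bound $M$. It also gives $v_j\otimes v_j=R+G_j+O(2^{-j})$ in $L^2$, where $G_j$ is the sum of all terms
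    \[
        a_ia_{i'}\,\zeta_i\otimes\zeta_{i'}\cos\big(2^j(\omega_i\pm\omega_{i'})\cdot x\big)
        \qquad\text{with }\omega_i\pm\omega_{i'}\neq0.
    \]
    The fields $G_j$ are bounded in $L^2$, and $\widehat{G_j}$ vanishes on $\{|\xi|<c2^j\}$ for large $j$.
    By \eqref{eq:weak}, $Q(v_j,v_j)\to\PP\div R$ in $\cH$, and the lemma follows.
\end{proof}

\begin{lemm}\label{lemm:step}
    Let $2<q_*<\infty$, $f\in\cH$, $\varepsilon>0$, and let $J\geq0$ be an integer.
    Then there are an integer $J'>J$ and $j$-blocks $U_j$, $J<j\leq J'$, such that
    \begin{gather}
        \Big(\sum_{J<j\leq J'}\n{U_j}_{L^2\cap L^\infty}^{q_*}\Big)^{1/q_*}\leq\varepsilon,\label{eq:s1}\\
        \Big\|f+\sum_{J<j\leq J'}Q(U_j,U_j)\Big\|_{\cH}\leq\varepsilon,\label{eq:s2}\\
        \sum_{J<j\leq J'}\n{Q(U_j,U_j)}_{\cH}\leq\n{f}_{\cH}+\varepsilon.\label{eq:s3}
    \end{gather}
\end{lemm}
\begin{proof}
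    Take $M$, $j_0$ and $v_j$ from Lemma \ref{lemm:wave}, and choose an integer $N\geq\max\{J,j_0\}$ with $MN^{1/q_*-1/2}\leq\varepsilon$.
    Put $J':=2N$ and
    \[
        U_j:=0\quad(J<j\leq N),
        \qquad
        U_j:=N^{-1/2}v_j\quad(N<j\leq2N).
    \]
    The choice of $N$ gives \eqref{eq:s1}.
    For $N<j\leq2N$ we have $Q(U_j,U_j)=N^{-1}Q(v_j,v_j)$, and each of the $N$ vectors $Q(v_j,v_j)$ lies within $\varepsilon$ of $-f$.
    This gives \eqref{eq:s2} and \eqref{eq:s3}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:U}}
Let $q_*:=\min\{q,3\}$ in the case (N1), and $q_*:=3$ in the case (N2).

\medskip
\noindent{\it Step 1. Construction and size of the flow.}
Let $J_0:=0$, and let $U_0$ be any non-zero $0$-block with $\n{U_0}_{L^2\cap L^\infty}\leq\delta/2$.
Suppose that $U_0,\dots,U_{J_m}$ have been chosen, and denote the error of their sum by
\[
    F_m:=-\sum_{j\leq J_m}\Delta U_j+\sum_{k,l\leq J_m}Q(U_k,U_l)\in\cH.
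\]
Lemma \ref{lemm:step} with $f=F_m$, $\varepsilon=2^{-m-2}\delta$ and $J=J_m$ provides $J_{m+1}:=J'$ and the blocks $U_j$ for $J_m<j\leq J_{m+1}$.
This defines $U_j$ for all $j\geq0$, and $J_m\geq m$.
By \eqref{eq:s1}, the numbers $b_j:=\n{U_j}_{L^2\cap L^\infty}$ satisfy
\begin{equation}\label{eq:b}
    \n{\{b_j\}}_{\ell^{q_*}}\leq\delta\leq1.
\end{equation}
Hence $U:=\sum_{j\geq0}U_j$ converges in $H^{-1}(\R^n)$ and is solenoidal.
We have $\Delta_jU=U_j$ for $j\geq0$ and $\Delta_jU=0$ for $j<0$. In particular, $U\neq0$.
Since $p\geq n\geq2$,
\[
    \n{U}_{\dB_{n,\infty}^0}\leq\delta,
    \qquad
    \n{U}_{\dB_{p,q}^{n/p-1}}\leq\big\|\{2^{(n/p-1)j}b_j\}_{j\geq0}\big\|_{\ell^q}\leq C\delta.
\]
The last inequality uses $q\geq q_*$ in the case (N1), and $n/p-1<0$ in the case (N2).

\medskip
\noindent{\it Step 2. Verification of the equation.}
For $0\leq k<j$, the product $U_j\otimes U_k$ has $L^2$ norm at most $1$, and its Fourier transform is supported in $\{|\xi|\geq(\frac34-\frac58)2^j\}$.
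Therefore, by \eqref{eq:weak} and \eqref{eq:b},
\begin{equation}\label{eq:off}
    \n{\Delta U_j}_{\cH}+\sum_{k<j}\big(\n{Q(U_j,U_k)}_{\cH}+\n{Q(U_k,U_j)}_{\cH}\big)
    \leq C(2^{-j}+j4^{-j})\leq C2^{-j}
\end{equation}
with an absolute constant $C$.
Now write
\begin{align*}
    F_{m+1}={}&\Big(F_m+\sum_{J_m<j\leq J_{m+1}}Q(U_j,U_j)\Big)\\
    &+\sum_{J_m<j\leq J_{m+1}}\Big(-\Delta U_j+\sum_{k<j}\big(Q(U_j,U_k)+Q(U_k,U_j)\big)\Big).
\end{align*}
By \eqref{eq:s2} and \eqref{eq:off}, we get $\n{F_{m+1}}_{\cH}\leq2^{-m-2}+C2^{-J_m}\leq C2^{-m}$.
Then \eqref{eq:s3} yields
\[
    \sum_{j\geq1}\n{Q(U_j,U_j)}_{\cH}\leq\sum_{m\geq0}\big(\n{F_m}_{\cH}+2^{-m-2}\big)<\infty.
\]
Together with \eqref{eq:off}, this shows that the series defining $Q(U,U)$ converges absolutely in $\cH$.
Consequently $-\Delta U+Q(U,U)=\lim_{m\to\infty}F_m=0$.
\qed

\section{Stability of small stationary flows}\label{sec:stab}
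In this section we assume $2\leq n\leq p<\infty$ and $1\leq q<\infty$, and we write $s:=n/p-1\in(-1,0]$.
Our goal is the following proposition.
\begin{prop}\label{prop:stab}
    There is $\eta_0=\eta_0(n,p,q)>0$ with the following property.
    If $U$ solves \eqref{eq:sNS}, $u_0$ is solenoidal, and
    \[
        \n{u_0}_{\dB_{p,q}^s}\leq\eta_0,\qquad
        \n{U}_{\dB_{p,q}^s}\leq\eta_0,\qquad
        \n{U}_{\dB_{n,\infty}^0}\leq\eta_0,
    \]
    then \eqref{eq:NS} has a mild solution $u\in C([0,\infty);\dB_{p,q}^s(\R^n))$ such that $u(t)\to U$ in $\dB_{p,q}^s(\R^n)$ as $t\to\infty$.
\end{prop}
Fix $\theta$ with $-s/2<\theta<1/2$.
Let $X$ be the Banach space of all $w\in C([0,\infty);\dB_{p,q}^s(\R^n))$ for which
\[
    \n{w}_X:=\n{\{c_j(w)\}_{j\in\Z}}_{\ell^q}<\infty,
    \qquad
    c_j(w):=\sup_{t\geq0}\,2^{sj}(1+4^jt)^\theta\n{\Delta_jw(t)}_{L^p}.
\]
Since $q<\infty$ and $\theta>0$, dominated convergence in $j$ has two consequences when $\n{w}_X<\infty$.
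First, continuity of $w$ follows from continuity of each $\Delta_jw$ in $L^p$. Second,
\begin{equation}\label{eq:decay}
    \lim_{t\to\infty}\n{w(t)}_{\dB_{p,q}^s}=0.
\end{equation}
By \eqref{eq:heat}, we also have
\begin{equation}\label{eq:lin}
    \n{e^{t\Delta}f}_X\leq C\n{f}_{\dB_{p,q}^s}.
\end{equation}
We set $\cB(v,w)(t):=\int_0^te^{(t-\tau)\Delta}Q(v(\tau),w(\tau))\,d\tau$.

\begin{lemm}\label{lemm:bil}
    Let $w\in X$, and assume one of the following.
    \begin{itemize}
        \item[\rm(a)] $v\in\dB_{n,\infty}^0(\R^n)$ does not depend on $t$, and $A:=\n{v}_{\dB_{n,\infty}^0}$.
        \item[\rm(b)] $v\in X$, and $A:=\n{v}_X$.
    \end{itemize}
    Then $Q(v,w)$ and $Q(w,v)$ are defined for every $t>0$, the fields $\cB(v,w)$ and $\cB(w,v)$ belong to $X$, and
    \[
        \n{\cB(v,w)}_X+\n{\cB(w,v)}_X\leq CA\n{w}_X.
    \]
\end{lemm}
\begin{proof}
    The order of the factors plays no role, so we treat $\cB(v,w)$.
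    Let $(r,\sigma):=(n,0)$ in the case (a), and $(r,\sigma):=(p,\theta)$ in the case (b).
    With $c_l:=c_l(w)$, we have for $t>0$
    \[
        \n{\Delta_kv(t)}_{L^r}\leq A\,2^{(1-\frac nr)k}(4^kt)^{-\sigma},
        \qquad
        \n{\Delta_lw(t)}_{L^p}\leq c_l\,2^{-sl}(4^lt)^{-\theta}.
    \]
    Fix $j\in\Z$ and put
    \[
        T_{k,l}:=\n{\Delta_j(\Delta_kv(t)\otimes\Delta_lw(t))}_{L^p},
        \qquad
        D:=A\,2^{(1-s)j}(4^jt)^{-\theta-\sigma}.
    \]
    We sum $T_{k,l}$ over the three regions of Bony's decomposition, using the H\"older inequality and \eqref{eq:Bern}.

    If $k\leq l-3$, then $T_{k,l}=0$ unless $|l-j|\leq2$.
    We have $\n{\Delta_kv}_{L^\infty}\leq CA2^k(4^kt)^{-\sigma}$ with $2\sigma<1$, and hence
    \[
        \sum_{k\leq l-3}T_{k,l}\leq CD\sum_{|l-j|\leq2}c_l,
    \]
    where the sum on the left runs over both indices.

    If $l\leq k-3$, then $T_{k,l}=0$ unless $|k-j|\leq2$.
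    We have $\n{\Delta_kv}_{L^p}\leq CA2^{-sk}(4^kt)^{-\sigma}$ and $\n{\Delta_lw}_{L^\infty}\leq Cc_l2^l(4^lt)^{-\theta}$, and hence
    \[
        \sum_{l\leq k-3}T_{k,l}\leq CD\sum_{l<j}2^{-(1-2\theta)(j-l)}c_l.
    \]

    If $|k-l|\leq2$, then $T_{k,l}=0$ unless $l\geq j-3$.
    Since $1/r+1/p\leq1$, we have $T_{k,l}\leq C2^{nj/r}\n{\Delta_kv}_{L^r}\n{\Delta_lw}_{L^p}$, and hence
    \[
        \sum_{|k-l|\leq2}T_{k,l}\leq CD\sum_{l\geq j-3}2^{-\kappa(l-j)}c_l,
        \qquad
        \kappa:=2\theta+2\sigma+s+\frac nr-1.
    \]
    Here $\kappa=2\theta+s$ in the case (a) and $\kappa=2(2\theta+s)$ in the case (b), so $\kappa>0$.

    By these three bounds, \eqref{eq:heat}, and the Young inequality for sequences, there are numbers $d_j\geq0$, independent of $t$, such that $\n{\{d_j\}}_{\ell^q}\leq CA\n{w}_X$ and
    \begin{equation}\label{eq:prod}
        \sum_{k,l}\n{\Delta_j\PP\div(\Delta_kv(t)\otimes\Delta_lw(t))}_{L^p}
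        \leq d_j\,2^{(2-s)j}(4^jt)^{-\theta-\sigma}.
    \end{equation}
    By \eqref{eq:Bern}, the same sum with $L^\infty$ norms is at most $CA\n{w}_Xt^{-\theta-\sigma}2^{\gamma j}$, where $\gamma:=3-2\theta-2\sigma>0$.
    Since $\theta+\sigma<1$, we see from \eqref{eq:test} that $Q(v,w)$ is defined for $t>0$, and that the integral $\cB(v,w)(t)$ exists in $\mathscr{S}'(\R^n)$ and is the sum of its dyadic blocks.
    Finally, \eqref{eq:heat} and \eqref{eq:prod} give
    \[
        2^{sj}\n{\Delta_j\cB(v,w)(t)}_{L^p}
        \leq Cd_j\int_0^{4^jt}e^{-c(4^jt-\tau)}\tau^{-\theta-\sigma}\,d\tau
        \leq Cd_j(1+4^jt)^{-\theta},
    \]
    where we split the integral at its midpoint and used $\theta\leq\theta+\sigma<1$.
    Each $\Delta_j\cB(v,w)$ is continuous in $L^p$, being the Duhamel integral of a function in $L^1_{\rm loc}([0,\infty);L^p)$.
    The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
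    Let $K\geq1$ dominate the constants in \eqref{eq:lin} and Lemma \ref{lemm:bil}, and put $\eta_0:=(20K^2)^{-1}$.
    Consider the map
    \[
        \Phi[w]:=e^{t\Delta}(u_0-U)-\cB(U,w)-\cB(w,U)-\cB(w,w)
    \]
    on the closed ball of radius $4K\eta_0$ in $X$.
    We have $\n{\Phi[0]}_X\leq2K\eta_0$, and on this ball
    \[
        \n{\Phi[w_1]-\Phi[w_2]}_X\leq K(\eta_0+8K\eta_0)\n{w_1-w_2}_X\leq\tfrac12\n{w_1-w_2}_X.
    \]
    Thus $\Phi$ maps the ball into itself and has a fixed point $w$, which is solenoidal.
    Since $Q(U,U)=\Delta U$, we have $U=e^{t\Delta}U-\cB(U,U)$.
    Adding this identity to $w=\Phi[w]$, we see that $u:=U+w$ solves \eqref{eq:int}.
    The convergence $u(t)\to U$ is \eqref{eq:decay}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf}
\begin{proof}
    If $p,q<\infty$, let $(p_0,q_0):=(p,q)$ and $\eta:=\eta_0(n,p,q)$.
    Otherwise, let $(p_0,q_0):=(\min\{p,2n\},\min\{q,3\})$ and $\eta:=0$, so that $u_0=0$.
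    In both cases $(p_0,q_0)$ is a finite pair satisfying (N1) or (N2), and
    \[
        E:=\dB_{p_0,q_0}^{n/p_0-1}(\R^n)\hookrightarrow\dB_{p,q}^{n/p-1}(\R^n).
    \]
    By Theorem \ref{thm:U}, there are non-zero solutions $U_m$, $m\in\N$, of \eqref{eq:sNS} whose norms in $E$ and in $\dB_{n,\infty}^0(\R^n)$ are at most $\eta_0(n,p_0,q_0)$ and tend to $0$.
    The numbers $\varepsilon_m:=\n{U_m}_{\dB_{p,q}^{n/p-1}}$ are positive and tend to $0$. After passing to a subsequence, they decrease strictly.

    Let $m$ and $u_0$ be given.
    If $U_m=u_0$, we replace $U_m$ by a translate different from $u_0$. This is possible because $U_m$ is not constant, and it changes neither the equation nor the norms.
    Proposition \ref{prop:stab} now gives a mild solution $u_m\in C([0,\infty);E)$ of \eqref{eq:NS} with $u_m(t)\to U_m$ in $E$.
    It is not stationary, since $u_m(0)\neq U_m$.
    By the embedding above, the continuity and the convergence also hold in $\dB_{p,q}^{n/p-1}(\R^n)$.
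\end{proof}

We close by checking that the nonlinear term of these solutions does not depend on the choice of $\chi$. This was not used above.
\begin{rem}\label{rem:moll}
    Let $\rho\in\mathscr{S}(\R^n)$ have integral $1$, and write $f^h:=h^{-n}\rho(\cdot/h)*f$.
    Let $z$ be either the flow $U$ of Section \ref{sec:U}, or the corresponding solution $U+w(t)$ at a time $t>0$. We claim that
    \[
        \PP\div(z^h\otimes z^h)\to Q(z,z)\quad\text{in }\mathscr{S}'(\R^n)\text{ as }h\to0.
    \]
    The series $z^h=\sum_k(\Delta_kz)^h$ converges absolutely in $L^\infty$, so we may expand the left-hand side into products of blocks of $U^h$ and $w^h$. Each term converges as $h\to0$.
    Mollification does not enlarge Fourier supports and is uniformly bounded on every Lebesgue space. Hence the termwise bounds behind \eqref{eq:off} and \eqref{eq:prod} hold uniformly in $h$, and dominated convergence applies to all terms except $Q(U_j^h,U_j^h)$.
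    For these, the Bernstein inequalities give
    \[
        \n{U_j^h-\mathbf{1}_{\{2^jh\leq1\}}U_j}_{L^2\cap L^\infty}\leq C\min\{2^jh,(2^jh)^{-1}\}\,b_j,
    \]
    and so, by \eqref{eq:weak},
    \[
        \Big\|\sum_{j\geq0}Q(U_j^h,U_j^h)-\sum_{j\geq0,\ 2^jh\leq1}Q(U_j,U_j)\Big\|_{\cH}
        \leq C\sum_{j\geq0}\min\{2^jh,(2^jh)^{-1}\}\,b_j^2.
    \]
    The right-hand side tends to $0$ as $h\to0$, because $b_j\to0$ by \eqref{eq:b}. This proves the claim.
\end{rem}

\end{document}
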